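# Exact Koopman Observables for Parabolic Partial Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the choice of observables in the Koopman analysis of nonlinear partial differential equations. For analytic semilinear parabolic equations with a stable, self-adjoint linear part, we construct $C^1$ observables that evolve exactly linearly and determine the state on the whole basin of attraction. No integrability, nonresonance or spectral gap condition is needed. We then treat three examples. For the $2\pi$-periodic Burgers equation with unit viscosity, the Koopman mode expansion converges at time $t$ for all mean-zero data if and only if $t\ge\pi/8$. Among analytic scalar viscous conservation laws on the circle, Burgers' equation is the only nonlinear one that a $C^1$ change of variables can linearize. Finally, the Navier–Stokes equation on the three-torus has no bi-Lipschitz linearization near rest, which answers a question of Liu, Lu and Shi.

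## 1 Introduction

Koopman's operator [1] replaces the nonlinear evolution of a state by the linear evolution of its measurements. Dynamic mode decomposition (DMD) and its extensions approximate this operator from snapshots [2–4], and their accuracy depends on what is measured. Kutz, Proctor and Brunton [5] examined this dependence for partial differential equations (PDEs). They obtained exact observables for Burgers' equation from the Cole–Hopf transformation [6, 7], compared candidate observables numerically for the nonlinear Schrödinger equation, and identified a systematic rule for choosing observables as the central open problem. Here we give such a rule for a broad class of dissipative PDEs, and we determine which features of the Burgers example extend to other equations.

The Burgers example has since been developed considerably. Page and Kerswell [8] derived the Koopman mode expansion of the velocity on an interval, and Balabane, Mendez and Najem [9] proved its convergence for small data. Nakao and Mezić [10] obtained expansions for general relaxing PDEs by assuming a smooth conjugacy to the linearized equation. Smooth eigenfunctions are known to exist under nonresonance conditions, both in finite dimensions [11] and for semiflows [12]. These conditions fail for the spectrum $\{k^2\}$ of the periodic Laplacian.

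Resonances have a longer history in dynamical systems. Smooth finite-dimensional sinks are always $C^1$ linearizable [13]; see [14] for a recent treatment. For the Navier–Stokes equation, Foias and Saut [15] found injective analytic coordinates in which the flow is triangular, though still nonlinear. Local topological linearization is known for scalar reaction–diffusion equations [16], and Liu, Lu and Shi [17] recently proved it for Navier–Stokes on the three-torus. They left open whether their conjugacy can be chosen $C^1$.

We add three results to this picture. (i) A complete family of $C^1$ Koopman eigenfunctionals exists on the entire basin, whatever the resonances (Theorem 1). (ii) The Burgers expansion converges for data of every size after a universal time, which we determine exactly (Theorem 3). (iii) The smooth conjugacy assumed in [10] fails to exist for every analytic flux of degree higher than two, and the question in [17] has a negative answer (Theorems 5 and 6).

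## 2 Parabolic Flows, Eigenfunctionals, and Dynamic Mode Decomposition

Let $X$ be a real Hilbert space, and consider
$$u_t=-Au+N(u). \tag{1}$$
We assume that $A$ is self-adjoint, with an orthonormal eigenbasis $e_k$ and eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$. We also assume that $A^{-1/2}N:X\to X$ is real analytic and vanishes at $0$ together with its derivative. When $A$ has second order, $N$ may therefore contain one spatial derivative. The modal amplitudes are $\ell_k(u)=\langle u,e_k\rangle$.

Standard theory [18, Ch. 3] gives a local semiflow $S_t$ that is analytic in the data and holomorphic for small complex data. Small complex solutions satisfy
$$\tfrac12\tfrac{d}{dt}\|u\|^2\le-\|A^{1/2}u\|^2+C\|u\|^2\|A^{1/2}u\|.$$
Hence, on a sufficiently small open ball $B$ about $0$ in the complexification of $X$,
$$\|S_tu\|\le e^{-\lambda_1t/2}\|u\|,\qquad t\ge0. \tag{2}$$
For $t>0$, Duhamel's formula bounds $S_tB$ in $D(A^{1/4})$, so $S_tB$ is relatively compact. Also $DS_t(0)=e^{-tA}$. The basin $\mathcal B\subset X$ is the open set of data whose solutions exist globally and tend to $0$.

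**Definition: Principal Eigenfunctionals.** *The Koopman operator is $\mathcal K_tg=g\circ S_t$. Functions $\varphi_k\in C^1(\mathcal B;\mathbb R)$, $k\ge1$, are principal eigenfunctionals if*
$$\mathcal K_t\varphi_k=e^{-\lambda_kt}\varphi_k\quad(t\ge0),\qquad D\varphi_k(0)=\ell_k.$$
*The family is complete if $\varphi_k(u)=\varphi_k(w)$ for all $k$ implies $u=w$.*

**Definition: DMD on a Dictionary** [3, 4]. *Fix a time step $\Delta t$, a finite vector of observables $\mathbf g$, and states $u_1,\dots,u_m$. Let $\mathbf Y$ and $\mathbf Y'$ have columns $\mathbf g(u_j)$ and $\mathbf g(S_{\Delta t}u_j)$. The DMD matrix is $\mathbf A_{\mathbf Y}=\mathbf Y'\mathbf Y^\dagger$.*

## 3 An Algorithm for Exact Observables

Let $\mathcal H$ be the Banach space of bounded holomorphic functions on $B$ that vanish at $0$, and let $\mathcal K=\mathcal K_{\Delta t}$ act on it. We say that a monomial $\xi_{k_1}\cdots\xi_{k_m}$ has *weight* $\lambda_{k_1}+\dots+\lambda_{k_m}$. Only finitely many monomials have weight below a given bound. The construction has four steps.

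1. Let $\Pi_\mu$ be the Riesz projection of $\mathcal K$ at $e^{-\mu\Delta t}$. Project each modal amplitude onto its own decay rate:
$$\psi_k=\Pi_{\lambda_k}\ell_k.$$

2. Along solutions, these observables satisfy
$$\dot\psi_k=-\lambda_k\psi_k+R_k(\psi), \tag{3}$$
where $R_k$ is a combination of monomials of weight $\lambda_k$ and degree at least two. Use (3) to extend them to $\mathcal B$.

3. For fixed $k$, let $\xi=(\psi_1,\dots,\psi_n)$ collect the observables with $\lambda_j<\lambda_k$, and let $F_t$ be their flow on $\mathbb R^n$ under (3). For $\xi\ne0$, let $\tau(\xi)\in\mathbb R$ be the time at which $F_t\xi$ crosses a fixed small sphere about $0$.

4. Set
$$\varphi_k=\psi_k+h(\xi),\qquad h(\xi)=\int_0^{\tau(\xi)}e^{\lambda_ks}R_k(F_s\xi)\,ds,\qquad h(0)=0. \tag{4}$$
If $n=0$, take $\varphi_k=\psi_k$.

For Navier–Stokes, a system of the form (3) is the normal form of Foias and Saut [15]. We derive it from the theory of compact composition operators, for which see [19]. Sphere-crossing times are a classical tool and are applied to the Foias–Saut factors in [17]. In (4) the time is read from strictly slower modes only, which is what makes the result $C^1$.

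**Theorem 1: Exact Koopman Observables.** *The four steps are well defined. They produce a complete family of principal eigenfunctionals of (1) on $\mathcal B$.*

*Proof. The projections.* The closure of $S_{\Delta t}B$ is a compact subset of a strictly smaller ball. By Cauchy's estimates, bounded subsets of $\mathcal H$ are equicontinuous there. The Arzelà–Ascoli theorem shows that $\mathcal K$ is compact, so $G_\mu=\Pi_\mu\mathcal H$ is a finite-dimensional generalized eigenspace, possibly trivial.

The bounded map $g\mapsto Dg(0)$ intertwines $\mathcal K$ with the transpose of $e^{-\Delta tA}$. It therefore intertwines their Riesz projections, and $D\psi_k(0)=\ell_k$. Since $\mathcal K$ commutes with $g\mapsto\overline{g(\bar u)}$, the function $\psi_k$ is real on real data.

*The triangular system.* Let $0\ne g\in G_\mu$, so that $(\mathcal K-e^{-\mu\Delta t})^pg=0$ for some $p$. Let $g_m$ be the lowest nonzero Taylor term of $g$, viewed as a symmetric $m$-linear form. Terms of degree $m$ give
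$$\big(e^{-(\lambda_{k_1}+\dots+\lambda_{k_m})\Delta t}-e^{-\mu\Delta t}\big)^p\,g_m(e_{k_1},\dots,e_{k_m})=0.$$
Thus $g_m=P(\ell)$ for a polynomial $P$ of weight $\mu$.

A function $g$ lies in $G_\mu$ exactly when $e^{\mu j\Delta t}\mathcal K^jg$ is polynomial in $j$. Hence $G_\mu G_\nu\subset G_{\mu+\nu}$. It follows that $g-P(\psi)$ lies in $G_\mu$ and vanishes to higher order than $g$. The order of a nonzero element cannot exceed $\mu/\lambda_1$, so repetition expresses $g$ as a polynomial of weight $\mu$ in the $\psi_j$. The monomials of weight $\mu$ in $\psi$ have independent lowest terms, and therefore form a basis of $G_\mu$.

Because $\mathcal K_t$ commutes with $\mathcal K$, it restricts to a semigroup on $G_\mu$. This semigroup is pointwise continuous on a finite-dimensional space, so it has the form $e^{tL}$. The function $(L+\lambda_k)\psi_k$ lies in $G_{\lambda_k}$ and has zero derivative at $0$. This proves (3). In particular, $R_k$ involves only indices with $\lambda_j<\lambda_k$.

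On any initial block of indices put $\Lambda=\operatorname{diag}(\lambda_j)$. The weights give $R(e^{-t\Lambda}\xi)=e^{-t\Lambda}R(\xi)$, so
$$F_t=e^{-t\Lambda}V_t, \tag{5}$$
where $V_t$ is the flow of $\dot\xi=R(\xi)$. By triangularity, $V_t\xi$ is polynomial in $(t,\xi)$. For $u\in\mathcal B$, choose $T$ with $S_Tu\in B$ and define $\psi(u)=F_{-T}\psi(S_Tu)$. This extension is independent of $T$, is analytic, and satisfies (3).

*The correction.* Choose $\rho>0$ so that $\xi\cdot\dot\xi\le-\lambda_1|\xi|^2/2$ for $|\xi|\le\rho$. By (5), all orbits tend to $0$. Each nonzero orbit therefore crosses $|\xi|=\rho$ exactly once, and does so transversally. Thus $\tau$ and $h$ are analytic away from $0$, and $\tau(F_t\xi)=\tau(\xi)-t$. From (3)–(5),
$$h(F_t\xi)=e^{-\lambda_kt}\Big(h(\xi)-\int_0^tR_k(V_s\xi)\,ds\Big), \tag{6}$$
$$\psi_k(S_tu)=e^{-\lambda_kt}\Big(\psi_k(u)+\int_0^tR_k(V_s\xi)\,ds\Big).$$
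Both identities also hold when $\xi=0$. Their sum is the eigenvalue equation for $\varphi_k$.

To examine $h$ near $0$, write $\xi=F_T\eta$ with $|\eta|=\rho$. Then $T\to\infty$ as $\xi\to0$. The matrix $DV_T(\eta)^{-1}=DV_{-T}(V_T\eta)$ is polynomial in $(T,\eta)$. Evaluating (6) and its derivative at $\eta$, with $t=T$ fixed, gives
$$|h(\xi)|+|Dh(\xi)|\le C(1+T)^pe^{-(\lambda_k-\lambda_n)T}$$
for some $C$ and $p$. The right side tends to zero because $\lambda_n<\lambda_k$. So $h$ is $C^1$ with $Dh(0)=0$, and $\varphi_k$ is principal.

*Completeness.* We use the Dirichlet quotient method [15, 20]. Let $u\ne w$ in $\mathcal B$, and put $d=S_tu-S_tw$ and $y=A^{-1/2}d$. Then
$$y'+Ay=G,\qquad \|G\|\le\beta(t)\|d\|,$$
where $\beta$ is bounded and, by (2), decays exponentially. As long as $y\ne0$, the quotient $q=\|d\|^2/\|y\|^2$ satisfies
$$\frac{q'}2=\frac{-\|Ay-qy\|^2+\langle G,Ay-qy\rangle}{\|y\|^2}\le\frac{\beta^2q}4,\qquad(\log\|y\|)'\ge-q-\beta\sqrt q.$$
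Hence $q$ stays below a constant $q_*$, and $y$ never vanishes.

Suppose that $\varphi_k(u)=\varphi_k(w)$ for all $k$. The same equality then holds along the two solutions. Continuity of $D\varphi_k$ at $0$ gives $\ell_k(d)=o(\|d\|)$ as $t\to\infty$, for each $k$. On the other hand,
$$\|d\|^2\le q_*\|y\|^2\le\frac{q_*}{\lambda_1}\sum_{k\le m}\ell_k(d)^2+\frac{q_*}{\lambda_{m+1}}\|d\|^2.$$
This is a contradiction when $\lambda_{m+1}>q_*$ and $t$ is large. ∎

The regularity $C^1$ cannot be raised to $C^2$. Consider $u_t=u_{xx}-2u+u^2$ on the circle. The data $\epsilon e^{\pm ix}$ give
$$u=\epsilon e^{\pm ix-3t}+\epsilon^2te^{\pm2ix-6t}+O(\epsilon^3).$$
If $\varphi$ is $C^2$ and $\mathcal K_t\varphi=e^{-6t}\varphi$, the resulting identity of second-order Taylor polynomials extends to complex data. Its term in $\epsilon^2te^{-6t}$ forces $D\varphi(0)e^{\pm2ix}=0$. So no principal eigenfunctional with decay rate $6$ is $C^2$.

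## 4 Finite Dictionaries and Delay Coordinates

DMD uses finitely many observables, and the state must be recoverable from them. Products of the $\varphi_k$ meet both needs. For a finitely supported multi-index $\alpha$, write $\varphi^\alpha=\prod_k\varphi_k^{\alpha_k}$.

**Corollary 2: Exact DMD with Uniform Reconstruction.** *For every compact $E\subset\mathcal B$ and $\delta>0$, there are a finite set $I$ of multi-indices and modes $v_\alpha\in X$ such that*
$$\sup_{u\in E,\ t\ge0}\Big\|S_tu-\sum_{\alpha\in I}e^{-(\alpha\cdot\lambda)t}\varphi^\alpha(u)\,v_\alpha\Big\|\le\delta.$$
*For the dictionary $\mathbf g=(\varphi^\alpha)_{\alpha\in I}$, any snapshots for which $\mathbf Y$ has full row rank give exactly $\mathbf A_{\mathbf Y}=\operatorname{diag}(e^{-(\alpha\cdot\lambda)\Delta t})$.*

*Proof.* By (2), the set $E'=\{0\}\cup\bigcup_{t\ge0}S_tE$ is compact. On $E'$, a finite sum $\sum_{k\le m}\ell_k(u)e_k$ approximates $u$ within $\delta/2$. By completeness and the Stone–Weierstrass theorem, each $\ell_k$ is a uniform limit on $E'$ of polynomials in the $\varphi_j$. Evaluating the resulting approximation at $S_tu$ gives the bound. The last assertion follows from $\mathbf Y'=\operatorname{diag}(e^{-(\alpha\cdot\lambda)\Delta t})\mathbf Y$. ∎

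Step 1 of the algorithm can be carried out from a time series, in the spirit of the Laplace averages of Mohr and Mezić [21]. List the weights as $\mu_1<\mu_2<\cdots$, put $z_i=e^{-\mu_i\Delta t}$, and let $m_i$ count the monomials of weight $\mu_i$. Suppose $\lambda_k=\mu_J$. By Hermite interpolation, choose $p_j(z)=z^jr_j(z)$, with $\deg r_j<m_1+\dots+m_J$, so that $p_j-\delta_{iJ}$ has a zero of order at least $m_i$ at $z_i$ for each $i\le J$. Then
$$\psi_k(u)=\lim_{j\to\infty}\big(p_j(\mathcal K)\ell_k\big)(u),\qquad u\in B. \tag{7}$$
Indeed, $p_j(\mathcal K)$ is the identity on $G_{\mu_J}$ and annihilates $G_{\mu_i}$ for $i<J$. On the complementary spectral subspace $\mathcal K$ has spectral radius $z_{J+1}$, while the coefficients of $r_j$ are $O(j^{m_J}z_J^{-j})$. The error in (7) is therefore $O(\vartheta^j)$, uniformly on $B$, for every $\vartheta>z_{J+1}/z_J$.

The expression in (7) is a linear combination of the delayed measurements $\ell_k(S_{i\Delta t}u)$. Its coefficients depend only on the linear spectrum and the time step.

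## 5 Application to Three PDEs

We now ask how much more is true in specific equations. We consider (i) convergence of the full Koopman mode expansion for Burgers' equation, and the existence of a Cole–Hopf type change of variables for (ii) other fluxes and (iii) the Navier–Stokes equation.

### 5.1 Burgers' Equation

Consider $u_t+uu_x=u_{xx}$ with $2\pi$-periodic, mean-zero data $u_0\in L^2$. Odd data give the Dirichlet problem on $[0,\pi]$, which after scaling is the setting of [8, 9]. Let $v_0>0$ be the function of mean one with $u_0=-2v_0'/v_0$, and let $a_k$ be its Fourier coefficients. For $|z|<1$, put
$$\theta(x,z)=\sum_{k\in\mathbb Z}z^{k^2}e^{ikx},\qquad v(x,z)=\sum_{k\in\mathbb Z}a_kz^{k^2}e^{ikx}=\frac1{2\pi}\int_0^{2\pi}\theta(x-y,z)v_0(y)\,dy.$$
The Cole–Hopf formula reads $u(x,t)=-2\partial_x\log v(x,e^{-t})$. Expanding about $z=0$ gives the Koopman mode expansion
$$u(x,t)\sim\sum_{n\ge1}U_n(x;u_0)e^{-nt}. \tag{8}$$
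The flow multiplies $a_k$ by $e^{-k^2t}$, so $\mathcal K_tU_n=e^{-nt}U_n$. This is the series of [8], with the terms of equal eigenvalue collected.

Absolute convergence of the uncollected series for $t>0$ is proved in [9] when $2\|u_0\|e^{\|u_0\|}<1$ in $L^2(0,1)$. Since $|a_k|\le1$, a geometric series also gives convergence for all data once $2\sum_{k\ge1}e^{-k^2t}<1$. The next theorem gives the exact threshold for (8).

**Theorem 3: Sharp Convergence Time.** *For every $u_0$,*
$$\|U_n\|_\infty\le4n\,e^{\pi n/8}, \tag{9}$$
*and (8) converges to $u(\cdot,t)$, uniformly in $x$, for every $t\ge\pi/8$. For each $0\le t<\pi/8$ there is an odd, real-analytic $u_0$ for which the terms of (8) are unbounded in $L^1$.*

For period $L$ and viscosity $\epsilon$, the threshold is $L^2/(32\pi\epsilon)$.

The proof rests on the phase of the heat kernel at complex times. Zeros of complex heat solutions have also been used to study complex Burgers flows [22]. By Jacobi's triple product, $\theta(x,z)\ne0$ for real $x$ and $|z|<1$. We take the continuous branch of $\arg\theta$ that vanishes at $z=0$.

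**Lemma 4: Phase of the Heat Kernel.** *If $|z|\le e^{-\pi/8}$, then $|\arg\theta(x,z)-\arg\theta(x',z)|\le\pi$ for all real $x,x'$.*

*Proof.* The difference is harmonic in $z$, so it suffices to take $|z|=e^{-\pi/8}$. Using conjugation, evenness in $x$, and $\theta(x,-z)=\theta(x+\pi,z)$, we may assume
$$x,x'\in[0,\pi],\qquad z=e^{-t},\qquad t=\tfrac\pi8(1+ir),\qquad 0\le r\le4.$$
For $r=0$ the kernel is positive, so let $r>0$. Write
$$\frac1t=a-ib,\qquad a=\frac8{\pi(1+r^2)},\qquad b=ra,\qquad\omega=e^{-\pi^2a},\qquad\gamma(y)=\operatorname{Arg}\big(1+e^{-\pi y/t}\big).$$
Poisson summation gives
$$\theta(x,e^{-t})=\sqrt{\pi/t}\,\sum_{n\in\mathbb Z}e^{-(x-2\pi n)^2/4t}. \tag{10}$$
Apply the triple product to this sum. Up to a constant independent of $x$, the phase on $[0,\pi]$ is
$$\Theta(x)=\frac{bx^2}4+\sum_{n\ge1}\big[\gamma((2n-1)\pi-x)+\gamma((2n-1)\pi+x)\big]. \tag{11}$$
With $y=\pi-x$, this becomes
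$$\Theta=\frac{b(\pi-y)^2}4+\gamma(y)+T(y),\qquad T(y)=\sum_{m\ge1}\big[\gamma(2m\pi-y)+\gamma(2m\pi+y)\big].$$

We use two elementary facts about $\operatorname{Arg}(1+\rho e^{i\phi})$ for $0\le\rho<1$. Its modulus is at most $\rho/\sqrt{1-\rho^2}$, and its $\phi$-derivative lies in $[-\rho/(1-\rho),\,\rho/(1+\rho)]$.

The second fact gives $\gamma(y)\le\pi by/(1+e^{\pi ay})$. By concavity of $\tanh$, for $0\le y\le\pi$,
$$\frac{b(\pi-y)^2}4+\gamma(y)-\frac{b\pi^2}4\le by\Big(\frac y4-\frac\pi2\tanh\frac{\pi ay}2\Big)\le-by^2\Big(\frac12\tanh\frac{\pi^2a}2-\frac14\Big)\le0. \tag{12}$$
The last inequality holds because $\pi^2a\ge8\pi/17>\log3$.

Next, $\gamma(y)\ge0$ for $0\le y\le1/b$, while $e^{-\pi ay}\le e^{-\pi/r}$ for larger $y$. The first fact therefore gives
$$\gamma\ge-c_1,\quad c_1=(e^{2\pi/r}-1)^{-1/2},\qquad |T|\le c_2=\frac{\omega}{(1-\omega)\sqrt{1-\omega^2}}.$$
So the oscillation of $\Theta$ is at most $b\pi^2/4+c_1+2c_2$. Here $b\pi^2/4=2\pi r/(1+r^2)$, and $c_1,c_2$ increase with $r$. Endpoint values give the following upper bounds.

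| Range of $r$ | $b\pi^2/4$ | $c_1$ | $c_2$ | Oscillation |
|---|---|---|---|---|
| $(0,1/2]$ | 2.52 | 0.01 | 0.01 | 2.55 |
| $[2,3]$ | 2.52 | 0.38 | 0.09 | 3.08 |
| $[3,4]$ | 1.89 | 0.52 | 0.31 | 3.03 |

It remains to treat $1/2\le r\le2$. In this range
$$b\ge3.2/\pi,\qquad\pi a\ge1.6,\qquad\omega<0.0066,\qquad c_1<0.213,\qquad c_2<0.0067.$$
Since $\pi^2/|t|^2=8\pi a$, we also have
$$|\gamma''(y)|\le\frac{8\pi a\,e^{-\pi ay}}{(1-e^{-\pi ay})^2}\le13.7\,e^{-1.6y},\qquad y\ge\pi-1. \tag{13}$$
Here we used that the middle expression decreases in $a$ on this range.

*The maximum is at $x=\pi$.* By (13), $|T''|\le13.7\sum_{j\ge1}e^{-1.6\pi j}<0.1$ on $[0,\pi]$. Since $T$ is even, $T(y)\le T(0)+0.05y^2$. The left side of (12) is at most $-0.24y^2$. Hence $\Theta(x)\le\Theta(\pi)$.

*The minimum is at $x=0$.* For $0\le x\le1$, the second derivative of the sum in (11) has modulus at most
$$13.7\cdot2\cosh(1.6)\,\frac{e^{-1.6\pi}}{1-e^{-3.2\pi}}<0.47<\frac b2.$$
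Since $\Theta'(0)=0$, we get $\Theta(x)\ge\Theta(0)$ there. For $1\le x\le\pi$,
$$\Theta(x)\ge b/4-c_1-c_2>0.03>2c_2\ge\Theta(0).$$

*The difference is at most $\pi$.* Put $\delta=4\pi-\pi^2b\ge0$. Then $\gamma(j\pi)=\operatorname{Arg}(1+\omega^je^{-ij\delta})$ has modulus at most $j\delta\omega^j/(1-\omega)$. Consequently
$$\Theta(\pi)-\Theta(0)=\frac{b\pi^2}4+2\sum_{j\ge1}(-1)^j\gamma(j\pi)\le\pi-\frac\delta4+\frac{2\omega\delta}{(1-\omega)^3}\le\pi.\qquad∎$$

*Proof of Theorem 3.* Let $R=e^{-\pi/8}$ and $|z|\le R$. By the lemma, $\theta(\cdot,z)$ takes values in a closed half-plane whose boundary passes through $0$. So does $v(\cdot,z)$. If some value of $\theta$ is interior, then every value of $v$ is interior, because $v_0>0$. Otherwise the continuous, nonvanishing function $\theta(\cdot,z)$ stays on one open ray. In both cases $v(x,z)\ne0$.

By compactness, $v$ has no zeros on a slightly larger disc, uniformly in $x$. This proves uniform convergence for $t\ge\pi/8$.

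Write $\log v=\sum_{n\ge1}w_n(x)z^n$. The half-plane property gives $|\operatorname{Im}(\log v(x,z)-\log v(x',z))|\le\pi$. The $w_n$ are real, so taking sine coefficients on $|z|=R$ yields
$$|w_n(x)-w_n(x')|R^n\le\int_0^{2\pi}|\sin n\alpha|\,d\alpha=4.$$
Each $w_n$ is a trigonometric polynomial of degree at most $n$, since $|\sum k_i|\le\sum k_i^2$. It lies within $2R^{-n}$ of a constant, so Bernstein's inequality gives $\|w_n'\|_\infty\le2nR^{-n}$. As $U_n=-2w_n'$, this proves (9).

For sharpness, let $z_*=e^{-\pi(1+i)/8}$. By (10),
$$\frac{\theta(\pi,z_*)}{\theta(0,z_*)}=-\frac{\sum_ne^{-\pi(2n-1)^2}}{\sum_ne^{-4\pi n^2}}<0.$$
Choose $p\in(0,1)$ with $p\,\theta(0,z_*)+(1-p)\theta(\pi,z_*)=0$. Given $0\le t<\pi/8$, take $0<\eta<\pi/8-t$ and
$$v_0(x)=p\,\theta(x,e^{-\eta})+(1-p)\,\theta(x+\pi,e^{-\eta}).$$
This function is positive, even and analytic, so $u_0$ is odd and analytic. Moreover, $v(0,z_0)=0$ at $z_0=e^\eta z_*$, and $|z_0|<e^{-t}$.

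Suppose that $\|U_n\|_{L^1}e^{-nt}$ were bounded. Then the identity
$$v(x,z)=v(0,z)\exp\Big(-\frac12\sum_{n\ge1}z^n\int_0^xU_n\Big)$$
would extend from small $z$ to $|z|<e^{-t}$. It would give $v(\cdot,z_0)\equiv0$, although $v(\cdot,z_0)$ has mean one. ∎

The bound (9) does not depend on the data. For $t>\pi/8$ and $q=e^{-(t-\pi/8)}$, it gives
$$\Big\|u(t)-\sum_{n\le M}U_ne^{-nt}\Big\|_\infty\le4\sum_{n>M}nq^n\le E_M:=\frac{4(M+1)q^{M+1}}{(1-q)^2}.$$
It also gives a guarantee for delay coordinates of the velocity itself. Write $\prod_{j=1}^M(\zeta-e^{-j\Delta t})=\zeta^M-\sum_{j=0}^{M-1}d_j\zeta^j$. At $\zeta=e^{-n\Delta t}$, this polynomial vanishes for $n\le M$ and has modulus at most $e^{-M(M+1)\Delta t/2}$ for $n>M$. Therefore
$$\Big\|u(t+M\Delta t)-\sum_{j=0}^{M-1}d_j\,u(t+j\Delta t)\Big\|_\infty\le e^{-M(M+1)\Delta t/2}E_M.$$
A single linear model on $M$ delays thus fits every solution after time $\pi/8$, with a one-step error that decays like a Gaussian in $M$. DMD on these delays has a least-squares residual no larger than that of this model.

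### 5.2 Viscous Conservation Laws

Now consider
$$u_t+f(u)_x=u_{xx} \tag{14}$$
on the circle, with $f$ real analytic. We take $X$ to be the mean-zero subspace of $H^s$, $s\ge1$. After a Galilean shift, we may assume $f(0)=f'(0)=0$. The maximum principle, decay in $L^2$ and parabolic smoothing give $\mathcal B=X$. Theorem 1 therefore supplies exact observables for every such flux and all data.

The Cole–Hopf observables have a further property: they assemble into a smooth change of variables. Call $H$ a *local linearization* of (1) if $H(0)=0$ and $H(S_tu)=e^{-tA}H(u)$ for all $t\ge0$ and all $u$ in a small ball.

**Theorem 5: Rigidity of Burgers' Equation.** *Equation (14) has a local linearization that is a $C^1$ diffeomorphism between neighborhoods of $0$ in $X$ if and only if $f(u)=cu^2$ for some $c\in\mathbb R$.*

The obstruction is the mean advection speed, which shifts the phase of short waves. The change of variables in the proof is familiar from the theory of inertial manifolds [23].

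*Proof.* If $f=cu^2$, let $W_x=u$ and set $H(u)=ue^{-cW}/\overline{e^{-cW}}$, where a bar denotes the spatial mean. For $c\ne0$ this is a multiple of the derivative of the Cole–Hopf variable. It is an analytic local linearization with $DH(0)=I$.

Conversely, suppose such a diffeomorphism $H$ exists. Since $DH(0)$ commutes with the heat semigroup, we may normalize $DH(0)=I$. Take $u_0$ with $\epsilon=\|u_0\|_{s+2}$ small. By (2), applied in $H^{s+2}$, we have $\|u(t)\|_{s+2}\le\epsilon e^{-t/2}$. Set
$$a=f'(u),\qquad\sigma(t)=\int_0^t\bar a,\qquad\tilde a(x,t)=a(x+\sigma(t),t)-\bar a(t),$$
and let $b$ be the mean-zero antiderivative of $\tilde a$.

The linearized equation is $w_t=w_{xx}-(aw)_x$. For an integer $k\ge1$, the substitution $w(x+\sigma(t),t)=e^{-k^2t}e^{b/2}Z(x,t)$ turns it into
$$Z_t=(\partial_x^2+k^2)Z+QZ,\qquad Q=-\tfrac12b_t-\tfrac12\tilde a_x-\tfrac14\tilde a^2.$$
Here $\|b\|_s+\|Q\|_s\le C\epsilon e^{-t/2}$. Let $P$ project onto the frequencies $|j|\le k$, and consider
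$$Z(t)=e^{ikx}-\int_t^\infty e^{(t-r)(\partial_x^2+k^2)}P(QZ)(r)\,dr+\int_0^te^{(t-r)(\partial_x^2+k^2)}(I-P)(QZ)(r)\,dr.$$
Both propagators have norm at most one on their ranges of integration, and $H^s$ is an algebra. For small $\epsilon$, the contraction principle therefore gives a bounded solution with
$$\sup_{t\ge0}\|Z(t)-e^{ikx}\|_s\le C\epsilon\|e^{ikx}\|_s,$$
where $C$ is independent of $k$. Both integrals tend to zero as $t\to\infty$. The corresponding $w$ satisfies
$$\|w(0)-e^{ikx}\|_s\le C\epsilon\|e^{ikx}\|_s,\qquad e^{k^2t}w(t)\to e^{-ik\sigma(\infty)}e^{ikx}.$$
Its mean is conserved and tends to zero. Thus $w$ lies in the complexification of $X$, and $w(t)=DS_t(u_0)w(0)$.

Differentiating the conjugacy gives $DH(u(t))w(t)=e^{t\partial_x^2}DH(u_0)w(0)$. Take the $k$th Fourier coefficient, multiply by $e^{k^2t}$, and let $t\to\infty$. This shows that $e^{-ik\sigma(\infty)}$ is the $k$th Fourier coefficient of $DH(u_0)w(0)$. Hence
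$$\sup_{k\ge1}\big|e^{-ik\sigma(\infty)}-1\big|\le C\big(\epsilon+\|DH(u_0)-I\|\big)<1$$
for small $\epsilon$. Since also $|\sigma(\infty)|\le C\epsilon$, this forces $\sigma(\infty)=0$.

The same conclusion applies to the data $S_tu_0$, so $\int_t^\infty\bar a=0$ for all $t$. Therefore $\int f'(u_0)\,dx=0$ for every small mean-zero $u_0\in H^{s+2}$. Differentiating in $u_0$ shows that $f''(u_0(x))$ is constant in $x$. Taking $u_0$ to be a small multiple of $\sin x$, we find that $f''$ is constant near $0$. By analyticity, $f=cu^2$. ∎

### 5.3 The Navier–Stokes Equation

Let $X$ be the mean-zero, divergence-free fields in $H^s(\mathbb T^3)$, $s>3/2$, and scale the viscosity to one. The unforced Navier–Stokes equation has the form (1), so Theorem 1 applies on the basin of the rest state. For $s>7/2$, a homeomorphic local linearization exists [17, Theorem 2.1].

**Theorem 6: No Bi-Lipschitz Linearization.** *No local linearization of the Navier–Stokes equation in $X$ is bi-Lipschitz. In particular, none is a $C^1$ diffeomorphism.*

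The mechanism is the accelerated decay of a sheared disturbance, which goes back to Kelvin [24].

*Proof.* Self-adjointness gives $\|e^{-tA}h\|^2\le\|h\|\,\|e^{-2tA}h\|$. A bi-Lipschitz local linearization would therefore give a constant $C$ such that the distance $d(t)$ between any two small solutions obeys
$$d(t)^2\le C\,d(0)\,d(2t). \tag{15}$$

Fix $\beta>0$, and let $g(y,t)$ be a smooth periodic solution of
$$g_t=g_{yy}-i\beta e^{-t}(\sin y)\,g.$$
For every integer $k\ge1$ and real $\delta$, the field
$$u=\Big(\tfrac\beta ke^{-t}\sin y,\ \ 0,\ \ \delta e^{-k^2t}\operatorname{Re}\big(e^{ikx}g(y,t)\big)\Big)$$
solves the Navier–Stokes equation with constant pressure. It is small in $X$ if $k$ is large and $\delta$ is then chosen small. Compare it with the solution having $\delta=0$. The factors $\delta$ and $e^{-k^2t}$ cancel in (15). Dividing by $k^{2s}$ and letting $k\to\infty$ gives
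$$\|g(t)\|_{L^2}^2\le C\|g(0)\|_{L^2}\|g(2t)\|_{L^2}, \tag{16}$$
with the same $C$ for all $\beta$, $t$ and $g(0)$.

Choose a smooth $g(0)=g_0\ne0$ supported where $\cos^2y\ge1/2$. Put $\kappa=\beta^{-1/3}$, $t=\kappa^2\tau$, and $g=e^{-i\beta(1-e^{-t})\sin y}\,G$. Then
$$G_\tau=\big(\kappa\partial_y-im_\kappa(\tau)\cos y\big)^2G,\qquad m_\kappa(\tau)=\kappa^{-2}\big(1-e^{-\kappa^2\tau}\big).$$
The generator is the square of a skew-adjoint operator, so this evolution contracts $L^2$. On bounded intervals of $\tau$, the function $G^0=e^{-\tau^3\cos^2y/3}g_0$ solves it up to an $O(\kappa)$ residual in $L^2$. By Duhamel's formula, $G\to G^0$ as $\beta\to\infty$. However,
$$\|G^0(\tau)\|_{L^2}^2\ge e^{-2\tau^3/3}\|g_0\|_{L^2}^2,\qquad\|G^0(2\tau)\|_{L^2}\le e^{-4\tau^3/3}\|g_0\|_{L^2}.$$
Thus (16) implies $e^{2\tau^3/3}\le C$ for every $\tau>0$, which is impossible. ∎

## 6 Outlook on Exact Observables for PDEs

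The Burgers example of [5] combines two properties: exact observables that determine the state, and a smooth linearizing change of variables. The first holds for every equation of the form (1), with observables built by one procedure from the modal amplitudes. The second singles out Burgers' equation among the nonlinear laws (14), and it fails for Navier–Stokes. Corollary 2 shows that the first property is enough for exact DMD with arbitrarily accurate reconstruction.

Even a smooth linearization does not make the mode expansion valid at all times. For Burgers' equation, a fit to snapshots taken before $L^2/(32\pi\epsilon)$ may be a fit to data that the Koopman series does not represent. After that time, the truncation error is bounded independently of the initial amplitude.

Several questions remain. Corollary 2 gives no bound on the size of the dictionary, and we have not studied the sensitivity of (7) to noise. The construction also relies on compactness and on decay to an equilibrium. It therefore does not cover Burgers' equation on the whole line, the conservative Schrödinger example of [5], or chaotic attractors.
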